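\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newenvironment{enumerater}{\begin{enumerate}[\upshape (1)]}{\end{enumerate}}

\DeclareMathOperator{\Idp}{Idp}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\M}[2]{\mathrm{M}_{#1}({#2}^{0})}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\sd}{\mathbin{\smallsetminus}}
\newcommand{\sdf}{\mathbin{\oslash}}
\newcommand{\spl}{\mathbin{\triangledown}}
\newcommand{\es}{\varnothing}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ve}{\mathsf{e}}
\newcommand{\vf}{\mathsf{f}}
\newcommand{\vp}{\mathsf{p}}
\newcommand{\vq}{\mathsf{q}}
\newcommand{\vw}{\mathsf{w}}
\newcommand{\vx}{\mathsf{x}}
\newcommand{\vy}{\mathsf{y}}
\newcommand{\vz}{\mathsf{z}}
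\newcommand{\Lb}{\boldsymbol{\Lambda}_{\mathrm{Bis}}}
\newcommand{\Adm}{\widetilde{\boldsymbol{\Lambda}}_{\mathrm{Grp}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\statname}{}
\newtheorem*{stat}{\statname}
\newenvironment{quoted}[1]{\renewcommand{\statname}{#1}\begin{stat}}{\end{stat}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title[Classifying varieties of biases]{A short proof of the classification of
varieties of Boolean inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20M18; 08B05; 08B15; 20E10; 20E22}
\keywords{Boolean inverse semigroup; bias; variety; identity; partial
bijection; rook matrix; wreath product; radical; residually finite}

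\begin{document}

\begin{abstract}
Wehrung classified the varieties of Boolean inverse semigroups, or
\emph{biases}, by finite sequences of varieties of groups.
We give an elementary proof of his theorem, in three steps:
\begin{enumerater}
\item Truncating partial bijections to finite sets shows that a proper variety
omits some finite symmetric inverse monoid.

\item A transitive bias of partial bijections that lies in such a variety is a
full monoid of rook matrices over a group with zero.

\item Group laws translate into explicit bias identities, and these identities
realize each sequence allowed by the classification.
\end{enumerater}
The third step also supplies an equational basis for every proper variety.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\emph{Boolean inverse semigroups} axiomatize the calculus of partial bijections
under composition, inversion, difference of domains, and disjoint union.
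Through the noncommutative Stone duality of Lawson and Lenz
\cite{Laws12,LaLe13}, they are the algebraic counterparts of ample groupoids;
see~\cite{Kudr23} for a recent introduction.
Wehrung showed in~\cite{WBIS} that two further binary operations turn them into
an equational class, whose members he named \emph{biases}.

The problem of describing the subvarieties of that class was posed at a
workshop in Ottawa in 2016 and solved by Wehrung in~\cite{WVar}.
Write $\M{n}{G}$ for the bias of all $n\times n$ matrices over a group~$G$ with
a zero adjoined, having at most one nonzero entry in each row and each column.
The \emph{$n$-th radical} $\Rad_n(\cV)$ of a variety~$\cV$ consists of the
groups~$G$ with $\M{n}{G}\in\cV$.
Wehrung's theorem says that a \emph{proper} variety (one that does not contain
every bias) is determined by its radicals, and it specifies which sequences of
radicals occur.

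The proof in~\cite{WVar} is the only one that we know of.
It has three substantial parts, and we replace each of them by a direct
argument about partial bijections.
The first part derives the residual finiteness of free biases from Munn's
theorem on free inverse semigroups~\cite{Munn74}, through normal forms in
universal biases; we truncate partial bijections to finite sets.
The second finds generators for a proper variety through subdirectly
irreducible biases, type monoids, and the theory of refinement monoids; we take
a largest family of disjoint idempotents in a transitive representation.
The third computes the radicals of a variety from its generators, which calls
for a cancellation theorem, a projectivity theorem, and a description of the
congruences and embeddings of the~$\M{n}{G}$.
Here lies the main new idea of this paper: we write down identities for the
variety, so that nothing has to be lifted along a homomorphism.

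No result of~\cite{WVar} is assumed.
The elementary facts on matrices and wreath products that the two proofs share
are proved again, and are credited where they appear.
The paper is arranged as follows.

\textbf{Section~\ref{S:Basic}} fixes the notation and lists the standard facts
that we use.

In \textbf{Section~\ref{S:Finite}} we represent biases by partial bijections,
and then truncate these, to obtain:

\begin{quoted}{Theorem~\ref{T:Finite}}
An identity that holds in all finite symmetric inverse monoids holds in all
biases.
\end{quoted}

\textbf{Section~\ref{S:Gen}} identifies the transitive members of a proper
variety, with the following outcome:

\begin{quoted}{Theorem~\ref{T:Gen}}
Each member of a proper variety~$\cV$ embeds into a product of biases
$\M{n}{G}$ that belong to~$\cV$.
\end{quoted}

In \textbf{Section~\ref{S:Rad}} we record the conditions that a sequence of
radicals must satisfy.
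In \textbf{Section~\ref{S:Laws}} we show, by explicit identities, that these
conditions suffice.

\textbf{Section~\ref{S:Main}} draws the conclusion, which is
\cite[Theorem~10.10]{WVar}:

\begin{quoted}{Theorem~\ref{T:Main}}
Taking radicals is a lattice isomorphism from the proper varieties of biases
onto the finite, possibly empty, chains
$\cG_1\supseteq\dots\supseteq\cG_h$ of varieties of groups such that
$G\wr\fS_m\in\cG_n$ whenever $mn\leq h$ and $G\in\cG_{mn}$.
\end{quoted}

\section{Basic notions}\label{S:Basic}

We refer to~\cite{Laws98} for inverse semigroups.
In an inverse semigroup~$S$, we put $\dd(x)=x^{-1}x$ and $\rr(x)=xx^{-1}$, and
$x\leq y$ means $x=y\dd(x)$.
The idempotents form a semilattice $\Idp S$.
We have $\dd(xy)\leq\dd(y)$, and $\dd(xe)=\dd(x)e$ for $e\in\Idp S$.
The \emph{maximal subgroup at~$e$} is the group
$\{x\in S\mid\dd(x)=\rr(x)=e\}$, with unit~$e$.

If~$S$ has a zero, then~$x$ and~$y$ are \emph{orthogonal} when
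$\dd(x)\dd(y)=\rr(x)\rr(y)=0$.
One calls~$S$ \emph{Boolean} when $\Idp S$ is a generalized Boolean algebra,
with difference written~$\sd$, and each orthogonal pair has a join $x\oplus y$.
In that case multiplication distributes over~$\oplus$ on both sides, and
$\dd(x\oplus y)=\dd(x)\oplus\dd(y)$ (see \cite[Section~1.4]{Laws98} or
\cite[Section~3]{Kudr23}).
Put
\[
x\sdf y=\bigl(\rr(x)\sd\rr(y)\bigr)\,x\,\bigl(\dd(x)\sd\dd(y)\bigr),
\qquad x\spl y=(x\sdf y)\oplus y.
\]
On idempotents, $\sdf$ coincides with~$\sd$.
A \emph{bias} is a Boolean inverse semigroup regarded as an algebra with the
operations $0,{}^{-1},\cdot,\sdf,\spl$.
By \cite[Chapter~3]{WBIS}, the biases form a variety defined by finitely many
identities, and a map between biases is a homomorphism exactly when it
preserves zero, products, and orthogonal joins.

We also use two textbook results.
The first is Birkhoff's theorem: a class of algebras closed under subalgebras,
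homomorphic images, and products is a variety.
The second is the prime ideal theorem: in a distributive lattice, an element
outside an ideal~$I$ lies in a prime filter disjoint from~$I$.

The partial bijections of a set~$X$, composed from right to left, form a
bias~$\fI_X$ in which~$\oplus$ is union.
We identify its idempotents with subsets of~$X$.
We write $[n]=\{1,\dots,n\}$ and $\fI_n=\fI_{[n]}$.
A sub-bias~$S$ of~$\fI_X$ is \emph{transitive} if $X\neq\es$ and for all
$p,q\in X$ there is $s\in S$ with $s(p)=q$.

Let~$G$ be a group and let $n\geq1$.
A \emph{rook matrix} over $G^0=G\cup\{0\}$ has at most one nonzero entry in each
row and each column.
The $n\times n$ rook matrices form a bias $\M{n}{G}$ under matrix
multiplication; it is written $\mathrm{M}^{\oplus}_n(G^{\sqcup0})$
in~\cite{WVar}.
Orthogonal matrices occupy disjoint rows and disjoint columns, and their join
is obtained by superposing them.
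We denote by~$g_{(i,j)}$ the matrix with~$g$ in position $(i,j)$ and zeros
elsewhere.

The \emph{pattern} of a rook matrix~$a$ is the partial bijection
$\bar a\in\fI_n$ with $\bar a(j)=i$ if and only if $a_{ij}\neq0$.
The map $a\mapsto\bar a$ is a homomorphism.
It is bijective on idempotents, so we identify the idempotents of $\M{n}{G}$
with the subsets of~$[n]$ as well.
The matrices with entries in $\{0,1\}$ form a copy of~$\fI_n$, and adding a zero
row and a zero column embeds $\M{n}{G}$ into $\M{n+1}{G}$.

The \emph{wreath product} $G\wr\fS_m=G^m\rtimes\fS_m$ is the group of
$m\times m$ rook matrices whose pattern is a permutation.
The maximal subgroup of $\M{n}{G}$ at~$e$ consists of the matrices whose pattern
is a permutation of~$e$.
Therefore, for $e\neq\es$,
\begin{equation}\label{Eq:MaxSub}
\text{the maximal subgroup of }\M{n}{G}\text{ at }e
\text{ is isomorphic to }G\wr\fS_{|e|}.
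\end{equation}

\section{Identities can be tested on finite sets}\label{S:Finite}

The purpose of this section is to show that a proper variety omits
some~$\fI_n$.
Our first lemma is a form of the representation theorem for biases (cf.\
\cite{LaLe13} and \cite[Section~3.3]{WBIS}).
For completeness we include its proof, which is the usual action on germs.

\begin{lemma}\label{L:Rep}
Let~$u$ and~$v$ be distinct elements of a bias~$S$.
There is a homomorphism $\rho\colon S\to\fI_X$, with transitive image, such that
$\rho(u)\neq\rho(v)$.
\end{lemma}

\begin{proof}
We may assume that $u\nleq v$.
By distributivity, $I=\{e\in\Idp S\mid ue=ve\}$ is an ideal of $\Idp S$.
It omits~$\dd(u)$, so some prime filter~$P$ of $\Idp S$ contains~$\dd(u)$ and is
disjoint from~$I$.
Put $L=\{x\in S\mid\dd(x)\in P\}$.
Call $x,y\in L$ equivalent if $xe=ye$ for some $e\in P$, and let~$X$ be the set
of equivalence classes~$[x]$.
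Note that $[xe]=[x]$ for $x\in L$ and $e\in P$.
For $s\in S$, set
\[
\rho(s)[x]=[sx]\quad\text{if }sx\in L,
\]
and leave $\rho(s)[x]$ undefined otherwise.
This depends only on~$[x]$, since $xe=ye$ implies $sxe=sye$ and
$\dd(sx)e=\dd(sy)e$.

As $\dd(stx)\leq\dd(tx)$, we have $\rho(st)=\rho(s)\rho(t)$.
If $sx\in L$, then $\rho(s^{-1})[sx]=[x\dd(sx)]=[x]$, so $\rho(s)\in\fI_X$.
Clearly $\rho(0)=\es$.
If~$s$ and~$t$ are orthogonal, then $\rho(s\oplus t)$ extends~$\rho(s)$
and~$\rho(t)$.
It equals their union, because $\dd((s\oplus t)x)=\dd(sx)\oplus\dd(tx)$ and~$P$
is prime.
Thus~$\rho$ is a homomorphism.
Its image is transitive, since $\rho(yx^{-1})[x]=[y]$ for $x,y\in L$.

If $\rho(u)=\rho(v)$, then evaluation at $[\dd(u)]$ gives $e\in P$ with
$u\dd(u)e=v\dd(u)e$.
Then $\dd(u)e\in P\cap I$, a contradiction.
\end{proof}

The next result is \cite[Theorem~3.8]{WVar}.
The idea of refuting an identity by restricting partial functions to a finite
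set was used, in another signature, by Hirsch, Jackson, and
Mikul\'as~\cite{HJM}.
The convergence in the proof is that of the pointwise topology on~$\fI_X$
studied in \cite{EJMMMP,PeUz}.

\begin{theorem}\label{T:Finite}
An identity that holds in every~$\fI_n$ holds in all biases.
Consequently, free biases are residually finite and have decidable word problem.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:Rep}, it is enough to verify the identity in~$\fI_X$, for an
arbitrary set~$X$.
For $a\in\fI_X$, write $a(p)=*$ when~$a$ is undefined at~$p$, and put $a(*)=*$.
Consider families~$(a_F)$ in~$\fI_X$ indexed by the finite subsets~$F$ of~$X$.
Write $a_F\to a$ if, for each $p\in X$, we have $a_F(p)=a(p)$ and
$a_F^{-1}(p)=a^{-1}(p)$ for all sufficiently large~$F$.
Limits are unique.

All bias operations preserve limits.
This is clear for~$0$ and inversion.
For the others, we have $(ab)(p)=a(b(p))$ and
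\begin{align*}
(a\sdf b)(p)&=
\begin{cases}a(p)&\text{if }b(p)=b^{-1}(a(p))=*,\\ *&\text{otherwise,}\end{cases}\\
(a\spl b)(p)&=
\begin{cases}b(p)&\text{if }b(p)\neq*,\\ (a\sdf b)(p)&\text{otherwise.}\end{cases}
\end{align*}
For fixed~$p$, these formulas consult only finitely many values of $a$, $b$,
and~$b^{-1}$.
So if $a_F\to a$ and $b_F\to b$, they give the same results for $a_F,b_F$ as for
$a,b$ once~$F$ is large.
The same applies to the inverses of the three elements, which are
$b^{-1}a^{-1}$, $a^{-1}\sdf b^{-1}$, and $a^{-1}\spl b^{-1}$.

Each $a\in\fI_X$ is the limit of its truncations $a\cap(F\times F)$, which lie
in the sub-biases $\fI_F\cong\fI_{|F|}$.
Given values in~$\fI_X$ for the variables of our identity, the two sides agree
on the truncated values for every~$F$.
Hence they agree in the limit.

It follows that homomorphisms into the~$\fI_n$ separate the elements of any free
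bias.
To decide whether an identity holds in all biases, search simultaneously for a
derivation from the finitely many axioms and for a counterexample in
some~$\fI_n$, as in McKinsey~\cite{McK43}.
\end{proof}

\section{Rook matrices generate the proper varieties}\label{S:Gen}

We now determine the images of the representations of Lemma~\ref{L:Rep}
when~$S$ lies in a proper variety.
We need the familiar calculation with matrix units (compare
\cite[Lemma~4.2]{WVar}).

\begin{lemma}\label{L:Units}
Let $c_1,\dots,c_n$ be elements of a bias~$S$ with $\dd(c_i)=e\neq0$ for all~$i$
and $\rr(c_i)\rr(c_j)=0$ for $i\neq j$.
Let~$G$ be the maximal subgroup of~$S$ at~$e$.
Then
\[
\eta(a)=\bigoplus_{i,j}c_ia_{ij}c_j^{-1}
\]
defines an embedding $\eta\colon\M{n}{G}\to S$.
In particular, $\fI_n$ embeds into~$S$.
\end{lemma}

\begin{proof}
For $g\in G$, the element $c_igc_j^{-1}$ has domain~$\rr(c_j)$ and
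range~$\rr(c_i)$.
As~$a$ is a rook matrix, the terms of the join are therefore pairwise
orthogonal.
Plainly~$\eta$ preserves zero and orthogonal joins.
Now $c_i^{-1}c_j$ is~$e$ if $i=j$ and~$0$ otherwise.
By distributivity, $\eta(a)\eta(b)=\eta(ab)$ and $c_i^{-1}\eta(a)c_j=a_{ij}$.
\end{proof}

The last step of the following proof is the usual description of Boolean
inverse monoids with finitely many idempotents (cf.\
\cite[Theorem~4.18]{Laws12} and \cite[Proposition~4.6]{WVar}).

\begin{lemma}\label{L:Trans}
Let~$S$ be a transitive sub-bias of~$\fI_X$ into which~$\fI_{h+1}$ does not
embed.
Then $S\cong\M{n}{G}$ for some group~$G$ and some $n\leq h$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$, with $n\geq1$, be pairwise disjoint nonempty idempotents
of~$S$.
Choose points $p_i\in e_i$ and elements $s_i\in S$ with $s_i(p_1)=p_i$, and put
\[
e=e_1\dd(e_1s_1)\cdots\dd(e_ns_n),\qquad c_i=s_ie.
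\]
Then $p_1\in e=\dd(c_i)$ and $p_i\in\rr(c_i)\subseteq e_i$.
Lemma~\ref{L:Units} gives an embedding $\eta\colon\M{n}{G}\to S$, and so
$n\leq h$.

By transitivity, every point of~$X$ lies in an idempotent of~$S$.
Thus such families exist, and we take one with~$n$ as large as possible.
Each~$e_i$ is then an atom of $\Idp S$, since otherwise we could split it.
The~$e_i$ cover~$X$, since otherwise we could add a nonempty idempotent of the
form $f\sd(e_1\cup\dots\cup e_n)$.
In particular, $e=e_1$ and $\rr(c_i)=e_i$.

Let $s\in S$ and put $a_{ij}=c_i^{-1}sc_j$.
The domain and range of~$a_{ij}$ are contained in the atom~$e$, so
$a_{ij}\in G\cup\{0\}$.
Moreover, $c_ia_{ij}c_j^{-1}=e_ise_j$.
Hence, if $a_{ij}\neq0$, then~$s$ maps~$e_j$ onto~$e_i$, and each of~$i$, $j$
determines the other.
So $a=(a_{ij})$ is a rook matrix, and $\eta(a)=\bigcup_{i,j}e_ise_j=s$.
Therefore~$\eta$ is onto.
\end{proof}

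This yields the generation theorem \cite[Theorem~6.3(3)]{WVar}.

\begin{theorem}\label{T:Gen}
Each member of a proper variety~$\cV$ embeds into a product of biases
$\M{n}{G}$ that belong to~$\cV$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:Finite}, $\cV$ omits some~$\fI_{h+1}$.
By Lemma~\ref{L:Rep}, each $S\in\cV$ embeds into a product of transitive
homomorphic images of~$S$.
These belong to~$\cV$, so Lemma~\ref{L:Trans} applies to them.
\end{proof}

\section{Radicals and wreath products}\label{S:Rad}

This section contains the easy direction of the classification.
In substance it follows \cite[Lemmas 10.2, 10.7, and~10.9]{WVar}.

\begin{definition}\label{D:Adm}
A sequence $\vec\cG=(\cG_n\mid n\geq1)$ of classes of groups is
\emph{admissible} if:
\begin{enumerater}
\item for some $h\geq0$, called its \emph{length}, $\cG_n$ is a variety of
groups when $n\leq h$ and is empty when $n>h$;
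\item $\cG_{n+1}\subseteq\cG_n$ for all~$n$;
\item $G\in\cG_{mn}$ implies $G\wr\fS_m\in\cG_n$, for all $m,n\geq1$.
\end{enumerater}
Let~$\Adm$ be the set of admissible sequences, ordered by componentwise
inclusion.
\end{definition}

\begin{notation}
For a variety~$\cV$ of biases, put
\[
\Rad_n(\cV)=\{G\mid\M{n}{G}\in\cV\},\qquad
\Rad(\cV)=(\Rad_n(\cV)\mid n\geq1).
\]
For $\vec\cG\in\Adm$, let $\Mat(\vec\cG)$ be the variety generated by all
$\M{n}{G}$ with $n\geq1$ and $G\in\cG_n$.
This is the trivial variety if the length is~$0$.
\end{notation}

\begin{lemma}\label{L:Adm}
If~$\cV$ is a proper variety, then $\Rad(\cV)$ is admissible, and its length is
the largest~$h$ with $\fI_h\in\cV$.
\end{lemma}

\begin{proof}
Such an~$h$ exists by Theorem~\ref{T:Finite}.
Since $\fI_n\cong\M{n}{\{1\}}$ embeds into every $\M{n}{G}$, the class
$\Rad_n(\cV)$ is nonempty exactly when $n\leq h$.
A group homomorphism $G\to H$, applied to the nonzero entries, gives a
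homomorphism $\M{n}{G}\to\M{n}{H}$.
This construction preserves surjections, and it preserves nonempty families of
homomorphisms that separate points.
So $\Rad_n(\cV)$ is closed under homomorphic images, subgroups, and nonempty
products, and Birkhoff's theorem gives~(1).
Condition~(2) holds because $\M{n}{G}$ embeds into $\M{n+1}{G}$.

For~(3), partition~$[mn]$ into~$n$ blocks of size~$m$.
Choose $c_i\in\M{mn}{G}$ whose pattern is a bijection from the first block onto
the $i$-th.
By Lemma~\ref{L:Units} and~\eqref{Eq:MaxSub}, the bias $\M{n}{(G\wr\fS_m)}$
embeds into $\M{mn}{G}$.
\end{proof}

\begin{lemma}\label{L:Lat}
The poset~$\Adm$ is a lattice.
Its operations are computed componentwise, in the lattice of varieties of groups
with~$\es$ adjoined as a least element.
\end{lemma}

\begin{proof}
Only condition~(3) for the join of $\vec\cG,\vec\cH\in\Adm$ needs an argument.
The construction $G\mapsto G\wr\fS_m$ has the two preservation properties noted
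in the previous proof.
Hence $\{G\mid G\wr\fS_m\in\cG_n\vee\cH_n\}$ is empty or a variety.
It contains~$\cG_{mn}$ and~$\cH_{mn}$, and therefore their join.
\end{proof}

\section{From group laws to bias identities}\label{S:Laws}

Our goal here is to define, by identities, a variety with prescribed radicals.
To impose a group law on the $n$-th radical, we first select by a term a set of
points that has~$n$ disjoint copies.
We then shrink this set until all variables of the law permute it, and require
the law to hold on what remains.

For $n\geq1$, let
\[
\vf_n=\dd(\vy^{n-1}\vz)\sdf\dd(\vy^{n}\vz),
\]
where~$\vy$ and~$\vz$ are variables and $\vy^0\vz$ stands for~$\vz$.
Given further variables $\vx_1,\dots,\vx_r$, define terms~$\ve_{n,j}$ by
\[
\ve_{n,0}=\vf_n,\qquad
\ve_{n,j+1}=\ve_{n,j}\,\dd(\ve_{n,j}\vx_1)\cdots\dd(\ve_{n,j}\vx_r).
\]
The dependence on~$r$ is left implicit.
All these terms take idempotent values.

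\begin{lemma}\label{L:Terms}
Let $1\leq k\leq h$, and let~$f$ and~$e$ be the values of~$\vf_n$
and~$\ve_{n,h}$ at elements $y,z,x_1,\dots,x_r$ of $\M{k}{G}$.
Then $e\subseteq f$ and $n|f|\leq k$, and each~$x_ie$ lies in the maximal
subgroup at~$e$.
\end{lemma}

\begin{proof}
Say that $q\in[k]$ has \emph{lifetime}~$l$ if $\bar y^{\,l}(q)$ is defined and
$\bar y^{\,l+1}(q)$ is not.
Then~$f$ is the set of points~$p$ such that $\bar z(p)$ is defined and has
lifetime $n-1$.
For $0\leq j<n$, the map $\bar y^{\,j}\bar z$ sends~$f$ injectively to points of
lifetime $n-1-j$.
These~$n$ images are pairwise disjoint, so $n|f|\leq k$.

The values of the~$\ve_{n,j}$ form a chain $f=e_0\supseteq e_1\supseteq\cdots$,
which is constant as soon as two consecutive members agree.
Since $|f|\leq h$, we get $e=e_h=e_{h+1}$.
Thus $e\subseteq\dd(ex_i)$, which says that~$\bar x_i$ is defined on~$e$ and
maps it into itself.
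As~$e$ is finite and~$\bar x_i$ is injective, $\bar x_i$ permutes~$e$.
So $\dd(x_ie)=\rr(x_ie)=e$.
\end{proof}

Let~$\vec\cG$ be admissible, of length~$h$.
For each $n\in[h]$, choose a set~$W_n$ of nonempty group words such that the
laws $\vw=1$, for $\vw\in W_n$, define~$\cG_n$.
Let $\Sigma(\vec\cG)$ consist of the identities
\begin{align}
\vf_{h+1}&=0,\label{Eq:Size}\\
\vw(\vx_1\ve_{n,h},\dots,\vx_r\ve_{n,h})&=\ve_{n,h}
\qquad\bigl(n\in[h],\ \vw(\vx_1,\dots,\vx_r)\in W_n\bigr).\label{Eq:Law}
\end{align}

\begin{proposition}\label{P:Laws}
For every group~$G$ and every $k\geq1$, the bias $\M{k}{G}$ satisfies
$\Sigma(\vec\cG)$ if and only if $G\in\cG_k$.
\end{proposition}

\begin{proof}
Suppose that $G\in\cG_k$.
Then $k\leq h$, so Lemma~\ref{L:Terms} applies.
Any value~$f$ of~$\vf_{h+1}$ satisfies $(h+1)|f|\leq k\leq h$, which
proves~\eqref{Eq:Size}.
Now assign values to the variables of~\eqref{Eq:Law}, let~$e$ be the value
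of~$\ve_{n,h}$, and put $m=|e|$.
If $m=0$, both sides are zero.
Otherwise $1\leq mn\leq k$, so $G\in\cG_k\subseteq\cG_{mn}$, and hence
$G\wr\fS_m\in\cG_n$.
By~\eqref{Eq:MaxSub}, the maximal subgroup at~$e$ satisfies the law $\vw=1$.
That subgroup contains all the~$x_ie$, which proves~\eqref{Eq:Law}.

For the converse, consider in any $\M{n}{G}$ the elements
\[
y=\bigoplus_{1\leq i<n}1_{(i+1,i)},\qquad z=1_{(1,1)},\qquad
x_i=(g_i)_{(1,1)},
\]
where $g_1,\dots,g_r\in G$ are arbitrary.
Here $y^{n-1}z=1_{(n,1)}$, $y^nz=0$, and $\dd(zx_i)=z$.
So~$\vf_n$ and all the~$\ve_{n,j}$ take the value~$1_{(1,1)}$.

Suppose that $\M{k}{G}$ satisfies $\Sigma(\vec\cG)$.
Taking $n=h+1$ above, we see that~\eqref{Eq:Size} fails in $\M{h+1}{G}$.
That bias therefore does not embed into $\M{k}{G}$, so $k\leq h$.
Taking $n=k$, we find that~\eqref{Eq:Law} gives $\vw(g_1,\dots,g_r)=1$ for every
$\vw\in W_k$.
Thus $G\in\cG_k$.
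\end{proof}

\section{The lattice of varieties of biases}\label{S:Main}

It remains to combine Theorem~\ref{T:Gen} with Proposition~\ref{P:Laws}.
Let~$\Lb$ be the lattice of all varieties of biases.

\begin{theorem}\label{T:Main}
The proper varieties of biases form a sublattice of~$\Lb$, and the maps~$\Rad$
and~$\Mat$ are mutually inverse lattice isomorphisms between that sublattice
and~$\Adm$.
Hence~$\Lb$ is isomorphic to~$\Adm$ with a new top element.
Moreover, $\Mat(\vec\cG)$ is the class of biases that satisfy
$\Sigma(\vec\cG)$, for every $\vec\cG\in\Adm$.
\end{theorem}

\begin{proof}
If~$\cV$ is proper, then $\Rad(\cV)\in\Adm$ by Lemma~\ref{L:Adm}, and
$\Mat(\Rad(\cV))=\cV$ by Theorem~\ref{T:Gen}.

Given $\vec\cG\in\Adm$, let~$\cW$ be the variety of biases defined by
$\Sigma(\vec\cG)$.
Proposition~\ref{P:Laws} says that $\Rad(\cW)=\vec\cG$.
In particular, $\cW$ has an empty radical, so it is proper.
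By the first paragraph, $\cW=\Mat(\vec\cG)$.
Hence $\Mat(\vec\cG)$ is proper and $\Rad(\Mat(\vec\cG))=\vec\cG$.

Both maps preserve inclusion, so they are mutually inverse order isomorphisms.
By Lemma~\ref{L:Lat}, any two proper varieties then have a proper upper bound.
So the proper varieties form a sublattice of~$\Lb$, and the two maps are lattice
isomorphisms.
\end{proof}

The identities $\Sigma(\vec\cG)$ do not appear in~\cite{WVar}.
We close with one consequence of having them.

\begin{corollary}
A proper variety~$\cV$ of biases is finitely based if and only if each of its
nonempty radicals is finitely based.
\end{corollary}

\begin{proof}
If all the~$W_n$ can be chosen finite, then $\Sigma(\Rad(\cV))$ and the axioms
of biases form a finite basis of~$\cV$.

Conversely, let $\Rad_n(\cV)\neq\es$, and let $\vp=\vq$ be an identity of~$\cV$
in~$r$ variables.
Let~$F$ be the free group on letters~$t_{lij}$, for $l\in[r]$ and $i,j\in[n]$.
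Consider the finitely many tuples $\vec a=(a_1,\dots,a_r)$ in $\M{n}{F}$ with
$(a_l)_{ij}\in\{0,t_{lij}\}$ for all $l,i,j$.
Every $r$-tuple in $\M{n}{G}$ is obtained from one of these by applying a
homomorphism $F\to G$.
Since $\fI_n\in\cV$, the matrices $\vp(\vec a)$ and $\vq(\vec a)$ have the same
pattern.
Equating their nonzero entries gives finitely many group laws, which hold in~$G$
exactly when $\vp=\vq$ holds in $\M{n}{G}$.
A finite basis of~$\cV$ thus yields a finite basis of $\Rad_n(\cV)$.
\end{proof}

\end{document}
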